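\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\De}{\Delta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\cB}{c_{\mathrm{B}}^{n,n}}
\DeclareMathOperator{\inte}{int}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{\bf A short proof of the continuity theorem\\ for toric and semitoric capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Figalli, Palmer and Pelayo showed that the toric packing capacity, the semitoric packing capacity and the equivariant Gromov radius are nowhere continuous, and that each becomes continuous once the number of fixed points is prescribed. We give a short proof which treats the three capacities together. Its main step is a one-line comparison of two bases of $\Z^n$.
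\end{abstract}

\section{Introduction}

Gromov's non-squeezing theorem~\cite{Gr} revealed that embeddings of balls detect more of a symplectic manifold than its volume, and Ekeland and Hofer~\cite{EH} built the notion of symplectic capacity on this fact. Figalli, Palmer and Pelayo~\cite{FPP} carried the notion over to manifolds with a group action, and determined how three of the resulting capacities vary with the manifold. The purpose of this note is to give a simpler proof of their theorem.

Let $M$ be a symplectic toric manifold of dimension $2n$. A \emph{ball of radius $r$} in $M$ is the image of a symplectic embedding of the open ball $\mathrm{B}^{2n}(r)\subset\CC^n$ which is equivariant up to an automorphism of $\T^n$. A semitoric manifold, for which $n=2$, carries $\T^2$-actions on certain open subsets $M^\ep$ (Section~\ref{sec_st}), and its balls are those embedded in this way in one of these subsets. In both cases a \emph{packing} is a family of disjoint balls, and for $1\leq p\leq\infty$ we put
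\[
 c_p(M)=\sup\{\,\|(r_i)_i\|_{\ell^p}\mid M\text{ has a packing by balls of radii }r_i\,\}\in[0,\infty].
\]
The \emph{toric packing capacity} is $\mathcal{T}=c_{2n}$ and the \emph{semitoric packing capacity} is $\mathcal{ST}=c_4$. The \emph{equivariant Gromov radius} $\cB(M)$ of a toric manifold is the supremum of the $r$ for which there is a symplectic embedding $\mathrm{B}^{2n}(r)\hookrightarrow M$ that intertwines the lifted $\R^n$-actions up to an automorphism of $\R^n$. We will see that $\cB=c_\infty$. The topologies in the following statement are recalled in Section~\ref{sec_top}.

\begin{theorem}[{\cite[Theorem 1.3]{FPP}}]\label{thm_main}
 Let $n\geq2$ and $N\geq0$.
 \begin{enumerate}[label=\textup{(\roman*)}]
  \item $\mathcal{T}$ is discontinuous at every symplectic toric $2n$-manifold, and it is continuous on the subspace of those with exactly $N$ fixed points.
  \item $\mathcal{ST}$ is discontinuous at every semitoric manifold, and it is continuous on the subspace of those with exactly $N$ elliptic-elliptic points.
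  \item $\cB$ is discontinuous at every symplectic toric $2n$-manifold, and it is continuous on the subspace of those with exactly $N$ fixed points.
 \end{enumerate}
\end{theorem}

The semitoric manifolds need not be compact. The hypothesis $n\geq2$ is tacit in~\cite{FPP}; discontinuity fails without it (Remark~\ref{rmk_conv}).

Part (i) for $n=2$ is due to Figalli and Pelayo~\cite{FP}. The proofs of continuity in~\cite{FP,FPP} have two stages. The first shows that nearby polytopes with equally many vertices have parallel facets. It uses convergence of the edge directions, a determinant estimate which bounds the primitive edge vectors, and, for semitoric polygons, a separate discussion of the angles at hidden corners. (A similar estimate, with the number of facets fixed, appears in~\cite{FKM}.) The second stage is continuity under parallel motion of the facets. This is stated without proof in~\cite{FPP}, while~\cite{FP} refers to Pelayo and Schmidt~\cite{PS}, who describe all toric packings by inequalities involving the edge lengths. The semitoric counterpart of that description was found later by Du et al.~\cite{Du}.

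We need neither stage. A ball is the preimage of a half-space under a momentum map, so all that matters about a vertex is one linear form $\xi$, the form equal to $1$ on its primitive edge vectors $e_1,\dots,e_n$. If $e_1',\dots,e_n'$ are the edge vectors at the corresponding vertex of a nearby polytope, then the integers $\xi(e_i')$ are positive, and $\sum e_i=\sum m_ie_i'$ with positive integers $m_i$. Hence
\[
 n=m_1\xi(e_1')+\dots+m_n\xi(e_n'),
\]
every term equals $1$, and the two vertices have the same form. Packings can then be moved from either polytope to the other by a small shift of the half-spaces. No edges, facets or angles are compared, and the same argument covers all $p$ and both kinds of system.

The remaining ingredients are known, and we include their short proofs. The correspondence between balls and simplices is due to Pelayo~\cite{Pe} in the toric case and to~\cite{FPP} in the semitoric case; as in~\cite{FPP}, we derive it from a normal form of Karshon and Tolman~\cite{KT}. The idea of proving discontinuity by chopping every corner is that of~\cite{FP,FPP}.

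Section~\ref{sec_review} collects the standard facts on toric and semitoric systems, and Section~\ref{sec_caps} expresses $c_p$ in terms of half-spaces. Discontinuity is proved in Section~\ref{sec_disc} and continuity in Section~\ref{sec_cont}.

\section{Hamiltonian $\T^n$- and $(S^1\times\R)$-actions}\label{sec_review}

We take $\T^n=\R^n/2\pi\Z^n$, so that the momentum map of $\CC^n$ is $\frac12(|z_1|^2,\dots,|z_n|^2)$. Other normalizations only rescale the momentum images. A \emph{polyhedron} is a closed convex subset of $\R^n$ with nonempty interior which is locally defined by finitely many affine inequalities with rational linear parts. A vertex is \emph{smooth} if its tangent cone is generated by a basis $e_1,\dots,e_n$ of $\Z^n$, called its \emph{edge vectors}.

\subsection{Toric systems}

A \emph{symplectic toric manifold} is a compact connected symplectic $2n$-manifold $M$ with an effective Hamiltonian $\T^n$-action. The image $\De$ of its momentum map $\mu$ is a compact polyhedron with smooth vertices. Every such polyhedron occurs, and it determines $(M,\mu)$ up to isomorphism~\cite{At,GS,De}.

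\subsection{Semitoric systems}\label{sec_st}

A \emph{semitoric manifold} is a connected symplectic $4$-manifold $M$ with an integrable system $(J,H)$, where $J$ is proper and generates an effective circle action, and all singularities are non-degenerate without hyperbolic blocks. As in~\cite{FPP}, each level of $J$ is assumed to contain at most one focus-focus point. Let $\la_1<\dots<\la_{m_f}$ be the values of $J$ at these points. We use coordinates $(s,y)$ on $\R^2$ and write $\ell_j$ for the line $s=\la_j$. For $\ep\in\{\pm1\}^{m_f}$ let
\[
 t^\ep(s,y)=\Big(s,\;y+\sum_{j\,:\,\ep_j=-1}\max(s-\la_j,0)\Big).
\]

V\~u Ng\d{o}c~\cite[Theorems 3.4 and 3.8]{VN} showed that the fibers of $(J,H)$ are connected, and constructed a homeomorphism, preserving $s$, from the image of $(J,H)$ onto a polyhedron $\De$ with compact vertical slices. Let $\mu\colon M\to\De$ be the composite. The $j$-th focus-focus point is sent to an interior point of $\De$ on $\ell_j$, at a height $h_j$ above the lower boundary. The elliptic-elliptic points are sent to $\partial\De$. The construction can be normalized so that, for every $\ep$, the set $\De^\ep=t^\ep(\De)$ is a polyhedron and $\mu^\ep=t^\ep\circ\mu$ is the momentum map of an effective $\T^2$-action on
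\[
 M^\ep=(\mu^\ep)^{-1}(\De^\ep\setminus K^\ep).
\]
Here $K^\ep$ is the union of the \emph{cuts}: the $j$-th cut is the closed vertical segment from the image of the $j$-th focus-focus point to $\partial\De^\ep$, running up if $\ep_j=1$ and down if $\ep_j=-1$.

Pelayo and V\~u Ng\d{o}c~\cite[Theorem 4.6]{PV} classified semitoric manifolds by the data $(\De,\la_j,h_j)$, together with a Taylor series and a twisting index for each $j$. These last two may be prescribed freely. A polyhedron $\De$ with compact vertical slices, and with marked interior points on distinct lines $\ell_j$, occurs exactly when:
\begin{enumerate}[label=(S\arabic*)]
 \item every vertex, other than the top points of the segments $\De\cap\ell_j$, is smooth;
 \item when the $j$-th cut alone is turned down, $t^\ep$ takes the top point of $\De\cap\ell_j$ either to a smooth vertex or to an interior point of an edge.
\end{enumerate}
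The two cases in (S2) are called \emph{hidden} and \emph{fake} corners.

\subsection{Charts}

From now on a \emph{system} is a toric or semitoric manifold, and in the semitoric case \emph{fixed point} means elliptic-elliptic point. The number of fixed points is $N(M)\leq\infty$. We call each $\ep$ a \emph{chart}. A toric manifold has a single chart, with $t^\ep$ the identity and $K^\ep=\varnothing$.

In each chart $\mu^\ep\colon M\to\De^\ep$ is proper and onto, and by the local normal form for torus actions $M^\ep$ has the usual toric structure. The fibers of $\mu^\ep$ in $M^\ep$ are orbits, and the stabilizer over the relative interior of a face is the subtorus annihilating the directions of that face. The vertices of $\De^\ep$ outside $K^\ep$ are smooth, they correspond bijectively to the fixed points in $M^\ep$, and their edge vectors are the isotropy weights.

We say that $\ep$ is \emph{good} for a fixed point $q$ if $q\in M^\ep$. Every fixed point has a good chart, since a cut ending at its image can be reversed.

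\subsection{Topologies}\label{sec_top}

For toric manifolds let $\nu$ be Lebesgue measure~\cite{PPRS}. For semitoric manifolds let $\nu=g(s)\,\mathrm{d}s\,\mathrm{d}y$ be admissible in the sense of Palmer~\cite{Pa}: $g$ and $sg$ are integrable, and $g$ and $1/g$ are positive and locally bounded. In the metrics of~\cite{PPRS,Pa}, a sequence of systems $M_k$ converges to $M$ if and only if, for suitable representatives of the invariants,
\[
 \nu(\De_k^\ep\mathbin{\triangle}\De^\ep)\to0\quad\text{for every chart }\ep,
\]
and, in the semitoric case, $m_f$ and the twisting indices are eventually those of $M$, while the heights $h_j$ and the Taylor series converge. Here $\triangle$ is the symmetric difference, and a subscript $k$ marks the data of $M_k$. The spaces in Theorem~\ref{thm_main} are obtained by forgetting the momentum map, and carry the quotient topology~\cite[Sections 6 and 7]{FPP}. We work with the metrics until the last step of the proof.

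\section{Symplectic packing capacities}\label{sec_caps}

For a smooth vertex $v$ of a polyhedron $P$, let $\xi_v$ be the linear form equal to $1$ on the edge vectors $e_1,\dots,e_n$. Since $P$ lies in its tangent cone at $v$,
\begin{equation}\label{eqn_cap}
 \{\,x\in P\mid \xi_v(x-v)<a\,\}=P\cap S_v(a),\quad\text{where}\quad
 S_v(a)=\Big\{\,v+\sum\tau_ie_i\;\Big|\;\tau_i\geq0,\ \sum\tau_i<a\,\Big\}.
\end{equation}
Given a fixed point $q$ of a system and a good chart $\ep$, put $v=\mu^\ep(q)$ and define
\begin{align*}
 f_q^\ep(x)&=\xi_v\big(t^\ep(x)-v\big)\qquad(x\in\R^n),\\
 R_q^\ep&=\inf\{\,\xi_v(w-v)\mid w\in K^\ep\text{, or }w=\mu^\ep(q')\text{ for a fixed point }q'\neq q\,\}.
\end{align*}
The infimum is over a closed subset of $\De^\ep$ not containing $v$, so $0<R_q^\ep\leq\infty$.

\begin{lemma}[{Karshon--Tolman \cite[Proposition 2.8]{KT}}]\label{lem_KT}
 Let $Q$ be a connected Hamiltonian $\T^n$-manifold of dimension $2n$ whose momentum map is proper as a map to an open convex set $\Gamma$. Suppose that the fiber over $v\in\Gamma$ is a single fixed point, with weights $e_1,\dots,e_n$, and that $v$ lies in the image of every component of the fixed set of every subgroup. Then $Q$ is equivariantly symplectomorphic to $\{\,z\in\CC^n\mid v+\frac12\sum|z_i|^2e_i\in\Gamma\,\}$, on which $\T^n$ acts with the weights $e_i$.
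\end{lemma}

\begin{prop}[cf.~\cite{Pe,FPP}]\label{prop_balls}
 The balls of radius $\sqrt{2a}$ in a system $M$ are exactly the sets $\{f_q^\ep\circ\mu<a\}$, where $q$ is a fixed point, $\ep$ is good for $q$, and $0<a\leq R_q^\ep$. No further sets arise if equivariance is required only up to an automorphism of $\R^n$.
\end{prop}

\begin{proof}
 Let $\rho\colon\mathrm{B}^{2n}(\sqrt{2a})\hookrightarrow M^\ep$ be symplectic and equivariant up to $\Lambda\in\mathrm{GL}_n(\R)$. Then $q=\rho(0)$ is a fixed point; let $v=\mu^\ep(q)$. The weights at $q$ are the columns of $(\Lambda^{t})^{-1}$, so these columns are the edge vectors $e_i$ at $v$. Two momentum maps for one action on a ball differ by a constant, whence $\mu^\ep(\rho(z))=v+\frac12\sum|z_i|^2e_i$. The image of $\rho$ is a union of orbits, so it equals $(\mu^\ep)^{-1}(S_v(a))$, which is $\{f_q^\ep\circ\mu<a\}$ by~\eqref{eqn_cap}. It lies in $M^\ep$ and contains only one fixed point, so $a\leq R_q^\ep$.

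 Conversely, let $0<a\leq R_q^\ep$ and let $\Gamma$ be the half-space $\xi_v(x-v)<a$. It misses $K^\ep$ and contains no vertex of $\De^\ep$ other than $v$. So each edge at $v$ reaches $v+ae_i$, and $\De^\ep\cap\Gamma=S_v(a)$. In $Q=(\mu^\ep)^{-1}(\Gamma)$ the fixed set of any subgroup is the preimage of a face of $S_v(a)$. This preimage is connected, and the face contains $v$. Lemma~\ref{lem_KT} now identifies $Q$ with $\mathrm{B}^{2n}(\sqrt{2a})$, equivariantly up to the automorphism of $\T^n$ defined by the basis $e_i$.
\end{proof}

In particular $\cB=c_\infty$. For $0<a\leq R_q^\ep$ we call $\De\cap\{f_q^\ep<a\}$ a \emph{simplex of size $a$ at $q$}; in the chart $\ep$ it is $S_v(a)$. Balls are disjoint exactly when their simplices are. A packing therefore amounts to a family of disjoint simplices, at most one at each fixed point, and $c_p(M)$ is the supremum of $\|(\sqrt{2a_q})_q\|_{\ell^p}$ over the sizes $a_q$ of such families.

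\section{Discontinuity of symplectic packing capacities}\label{sec_disc}

\begin{prop}\label{prop_disc}
 If $n\geq2$, then $c_p$ is discontinuous at every system $M$.
\end{prop}

\begin{proof}
 Suppose first that $M$ has a fixed point, so that $c_p(M)>0$. Let $\de>0$ be small. At each fixed point $q$ use the chart with all cuts up, unless $\mu(q)$ is the end of the $j$-th cut, in which case turn that cut down. Choose simplices $\Sigma_q$ of sizes $b_q<R_q^\ep$ so small that they have disjoint closures and diameters less than $\de$, that $\overline{\Sigma}_q$ meets a line $\ell_j$ only if $\mu(q)\in\ell_j$, and that
 \[
  \sum_q\nu(\Sigma_q)<\de,\qquad\sum_q\sqrt{2b_q}<\de.
 \]
 This is possible because the points $\mu(q)$ form a closed discrete set. Let $\De'=\De\setminus\bigcup_q\Sigma_q$.

 Each $f_q^\ep$ used here is concave: it is affine unless a cut was turned down, and in that case $\xi_v(0,1)<0$. So $\De'$ is a polyhedron. In the chosen chart, $v$ is replaced by the $n$ vertices $v+b_qe_i$. These are smooth, with edge vectors $e_i$ and $e_l-e_i$ for $l\neq i$. If the $j$-th cut was turned down, the new edge crosses $\ell_j$, so the hidden corner has become fake. Thus $\De'$ has smooth vertices in the toric case and satisfies (S1) and (S2) in the semitoric case. For small $\de$ each $h_j$ is still less than the length of $\De'\cap\ell_j$. Hence there is a system $M'$ with polyhedron $\De'$ and with all other invariants those of $M$. The maps $t^\ep$ preserve $\nu$, so $M'\to M$ as $\de\to0$.

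 Each $q$ has been replaced by $n\geq2$ fixed points, and their images are joined by edges of lattice length $b_q$. The maps $t^\ep$ preserve lattice length, so in any chart a simplex of size greater than $b_q$ at one of these points would contain the image of another. Therefore $c_p(M')\leq n\sum_q\sqrt{2b_q}<n\de$, and $c_p$ is discontinuous at $M$.

 If $M$ has no fixed point, then it is semitoric and $c_p(M)=0$. The lower boundary of $\De$ has no vertex, so it is a whole line. The upper boundary is concave and lies above it, so it is a parallel line, and $m_f=0$ because every $\De^\ep$ is convex. Thus $\De=A(\R\times[0,b])$ for some $b>0$ and $A\in\mathrm{GL}_2(\Z)\ltimes\R^2$. The half-strips $A([-k,\infty)\times[0,b])$ define semitoric manifolds $M_k$, which converge to $M$ since $\nu(\De)<\infty$. Each has a simplex of size $b$, so $c_p(M_k)\geq\sqrt{2b}$.
\end{proof}

\section{Continuity of symplectic packing capacities}\label{sec_cont}

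The main step is part (d) of the next lemma. Parts (a)--(c) are a local form of the classical fact that convex bodies which converge in volume converge in the Hausdorff metric~\cite{SW}.

\begin{lemma}\label{lem_key}
 Let $P_k$ and $P$ be polyhedra such that the volume of $P_k\mathbin{\triangle}P$ in each bounded set tends to $0$. Then:
 \begin{enumerate}[label=\textup{(\alph*)}]
  \item if $x_k\to x\in\inte P$, then $x_k\in\inte P_k$ for large $k$;
  \item if $x_k\in P_k$, then every accumulation point of $(x_k)$ lies in $P$.
 \end{enumerate}
 Moreover, if $v$ is a smooth vertex of $P$ and $\xi=\xi_v$, then:
 \begin{enumerate}[label=\textup{(\alph*)},start=3]
  \item for each $L$, the sets $P_k\cap\{\xi\leq L\}$ are uniformly bounded for large $k$;
  \item $v$ is a limit of vertices $v_k$ of $P_k$. If $v_k$ is smooth and is the only vertex of $P_k$ in a fixed neighborhood of $v$, then $\xi_{v_k}=\xi$ for large $k$.
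 \end{enumerate}
\end{lemma}

\begin{proof}
 (a) Otherwise, for infinitely many $k$, $P_k$ lies on one side of a hyperplane through $x_k$, and $P\setminus P_k$ contains half of a Euclidean ball of fixed radius about $x_k$.

 (b) By (a) and convexity, a fixed cube $D$ lies in $P_k$ for large $k$. If $x_k\to x\notin P$ along a subsequence, then for small fixed $\tau>0$ the cubes $(1-\tau)x_k+\tau D$ eventually lie in $P_k\setminus P$, which is impossible.

 (c) Otherwise, along a subsequence, there are $x_k\in P_k$ with $\xi(x_k)\leq L$, $|x_k|\to\infty$ and $x_k/|x_k|\to u$. Then $\xi(u)\leq0$. Fix $x\in\inte P$. The segments $[x,x_k]$ eventually lie in $P_k$ by (a), so the ray $x+\R_{\geq0}u$ lies in $P$ by (b). But $P\cap\{\xi\leq\xi(x)\}$ is bounded by~\eqref{eqn_cap}.

 (d) By (a) and (c), for large $k$ the form $\xi$ attains its minimum over $P_k$ on a face $F_k$, and these faces are uniformly bounded. By (a) and (b), any accumulation point $w$ of the $F_k$ lies in $P$ and satisfies $\xi(w)\leq\xi(x)$ for all $x\in\inte P$, so $w=v$. Thus $F_k$ shrinks to $v$, and we take for $v_k$ a vertex of $F_k$.

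 Under the additional hypothesis $F_k=\{v_k\}$, so $\xi$ takes positive integer values on the edge vectors $e_1',\dots,e_n'$ at $v_k$. Let $e$ be the sum of the edge vectors at $v$. For small $\tau>0$ we have $v+\tau e\in\inte P$, hence $v_k+\tau e\in\inte P_k$ for large $k$. Therefore $e=\sum m_ie_i'$ with all $m_i>0$, and the $m_i$ are integers because the $e_i'$ form a basis of $\Z^n$. Now
 \[
  n=\xi(e)=\sum_{i=1}^nm_i\,\xi(e_i')
 \]
 forces $\xi(e_i')=1$ for every $i$.
\end{proof}

The following lemma is needed only for semitoric systems. Its last assertion accounts for a hidden corner which splits into a smooth vertex and a fake corner.

\begin{lemma}\label{lem_cuts}
 Let $M_k\to M$ and let $\ep$ be a chart. Then $t_k^\ep\to t^\ep$ uniformly, as do the inverses, and $K_k^\ep\to K^\ep$ in the Hausdorff sense. If $\ep$ is good for fixed points $q_k$ of $M_k$, and $v_k=\mu_k^\ep(q_k)$ tends to a point $v\in K^\ep$, then $R_{q_k}^\ep\to0$.
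\end{lemma}

\begin{proof}
 Suppose that $s_k\to s$ and that the vertical line over $s$ meets $\inte\De^\ep$. By Lemma~\ref{lem_key}(a),(b), the endpoints of the slice of $\De_k^\ep$ over $s_k$ tend to those of the slice of $\De^\ep$ over $s$. Turning down the $j$-th cut alone raises the slice of $\De_k$ over $s$ by $\max(s-\la_{j,k},0)$, so taking $s$ slightly larger than $\la_j$ shows that $\la_{j,k}\to\la_j$. Since also $h_{j,k}\to h_j$, the first two assertions follow.

 For the last one, $v\in\partial\De^\ep$ by Lemma~\ref{lem_key}(a). Say $v$ is the upper end of the $j$-th cut; the case of a lower end is symmetric. For small $\tau>0$ the point $v-(0,\tau)$ is interior to $\De^\ep$, so $v_k-(0,\tau)$ is eventually interior to $\De_k^\ep$. Thus $v_k=(s_k,y_k)$ lies on the upper boundary, and the first coordinates of its two edge vectors are nonzero integers of opposite signs. A simplex $S_{v_k}(a)\subset\De_k^\ep$ therefore contains the upper boundary over $(s_k-a,s_k+a)$. If it misses the $j$-th cut, then $a\leq|s_k-\la_{j,k}|$, and this tends to $0$.
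\end{proof}

\begin{theorem}\label{thm_cont}
 Let $M_k\to M$. Then $\liminf N(M_k)\geq N(M)$. If $N(M_k)=N(M)=N<\infty$ for all $k$, then $c_p(M_k)\to c_p(M)$ for every $1\leq p\leq\infty$.
\end{theorem}

\begin{proof}
 Throughout, $k$ is large. Let $q$ be a fixed point of $M$ and $\ep$ a good chart. By Lemma~\ref{lem_key}(d), $\mu^\ep(q)$ is a limit of vertices of $\De_k^\ep$. By Lemma~\ref{lem_cuts} these lie off the cuts, so they are the images of fixed points $q_k$, and the image of $q_k$ tends to that of $q$ in every chart. Distinct fixed points have distinct images, so the first assertion follows.

 Now assume $N(M_k)=N$, so that the $q_k$ are all the fixed points of $M_k$. Let $\ep$ be any good chart for $q$. Every vertex of $\De_k^\ep$ lies on a cut or is the image of a fixed point, so the smooth vertex $\mu_k^\ep(q_k)$ is the only one near $\mu^\ep(q)$. By Lemma~\ref{lem_key}(d) these two vertices have the same form $\xi$. With Lemma~\ref{lem_cuts} this gives
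 \begin{equation}\label{eqn_conv}
  f_{q_k}^\ep\to f_q^\ep\ \text{ uniformly on }\R^n,\qquad R_{q_k}^\ep\to R_q^\ep.
 \end{equation}
 If some $R_q^\ep$ is infinite, then $N=1$ and there are no cuts, so $c_p(M_k)=c_p(M)=\infty$. Otherwise, by Lemma~\ref{lem_key}(c), one compact set $C$ contains all the simplices at $q$ and at $q_k$ in charts good for $q$. By Lemma~\ref{lem_key}(a),(b) and compactness,
 \begin{equation}\label{eqn_haus}
  \sup_{x\in\De\cap C}\operatorname{dist}(x,\De_k)\to0,\qquad
  \sup_{x\in\De_k\cap C}\operatorname{dist}(x,\De)\to0.
 \end{equation}

 Fix $\de>0$. Given a packing of one of $M$ and $M_k$, discard the simplices of size at most $\de$, decrease the other sizes by $\de$, and exchange $q$ with $q_k$, keeping the charts. We claim that for large $k$, independently of the packing, the result is a packing of the other system.

 If a chart is good for $q_k$ but not for $q$, then $R_{q_k}^\ep\leq\de$ by Lemma~\ref{lem_cuts}. So the charts which survive are good for both points, and by~\eqref{eqn_conv} the decreased sizes define simplices of the other system. Suppose that two of these share a point $x$. Then $x\in C$, and by~\eqref{eqn_haus} the original polyhedron has a point $x'$ with $|x-x'|=o(1)$. As the finitely many functions $f_q^\ep$ are Lipschitz, \eqref{eqn_conv} shows that the original functions at $x'$ differ from the new ones at $x$ by less than $\de$. So $x'$ lies in two simplices of the original packing. This contradiction proves the claim.

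 The operation changes each radius $\sqrt{2a}$ by at most $\sqrt{2\de}$. Hence $|c_p(M_k)-c_p(M)|\leq N\sqrt{2\de}$ for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
 The three capacities are $c_{2n}$, $c_4$ and $c_\infty$, so Proposition~\ref{prop_disc} and Theorem~\ref{thm_cont} prove the statements for the metrics. It remains to forget the momentum map, on which neither $c_p(M)$ nor $N(M)$ depends. A function on a quotient space which is continuous at a point lifts to a function continuous at the points above it, so discontinuity descends. By the first assertion of Theorem~\ref{thm_cont}, the set $\{M\mid N(M)\geq N\}$ is open and $\{M\mid N(M)=N\}$ is closed in it. Both are saturated, so the quotient map restricts to a quotient map on the latter set, and continuity descends as well.
\end{proof}

\begin{remark}\label{rmk_conv}
 Two conventions matter for discontinuity, though not for continuity. First, for $n=1$ the polytopes are intervals and the capacities are continuous functions of their length, so $n\geq2$ is necessary. Second, the arXiv version of~\cite{FPP} recalls Palmer's condition on $\nu$ as a global bound on $g$ and $1/g$, which would allow infinite distances. Our proof applies unchanged to such measures, except at the semitoric manifolds without elliptic-elliptic points. These are the strips of Proposition~\ref{prop_disc}, which are not considered in~\cite{FPP}. Under that reading they are isolated points, at which every function is continuous.
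\end{remark}

\begin{remark}
 On semitoric manifolds $c_\infty$ is the semitoric radius capacity of~\cite[Section 7]{FPP}. The same proof thus recovers the analogue of Theorem~\ref{thm_main}(ii) stated there for this capacity.
\end{remark}

\begin{thebibliography}{99}

\bibitem{At}
M.~Atiyah, \emph{Convexity and commuting Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem{De}
T.~Delzant, \emph{Hamiltoniens p\'eriodiques et images convexes de l'application moment}, Bull. Soc. Math. France \textbf{116} (1988), 315--339.

\bibitem{Du}
Y.~Du, G.~Kosmacher, Y.~Liu, J.~Massman, J.~Palmer, T.~Thieme, J.~Wu, and Z.~Zhang, \emph{Packing densities of Delzant and semitoric polygons}, SIGMA \textbf{19} (2023), 081.

\bibitem{EH}
I.~Ekeland and H.~Hofer, \emph{Symplectic topology and Hamiltonian dynamics}, Math. Z. \textbf{200} (1989), 355--378.

\bibitem{FPP}
A.~Figalli, J.~Palmer, and \'A.~Pelayo, \emph{Symplectic $G$-capacities and integrable systems}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{18} (2018). References are to the version arXiv:1511.04499.

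\bibitem{FP}
A.~Figalli and \'A.~Pelayo, \emph{On the density function on moduli spaces of toric $4$-manifolds}, Adv. Geom. \textbf{16} (2016), arXiv:1408.1462.

\bibitem{FKM}
H.~Fujita, Y.~Kitabeppu, and A.~Mitsuishi, \emph{Distance functions on convex bodies and symplectic toric manifolds}, arXiv:2003.02293.

\bibitem{Gr}
M.~Gromov, \emph{Pseudoholomorphic curves in symplectic manifolds}, Invent. Math. \textbf{82} (1985), 307--347.

\bibitem{GS}
V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem{KT}
Y.~Karshon and S.~Tolman, \emph{The Gromov width of complex Grassmannians}, Algebr. Geom. Topol. \textbf{5} (2005), 911--922.

\bibitem{Pa}
J.~Palmer, \emph{Moduli spaces of semitoric systems}, J. Geom. Phys. \textbf{115} (2017), arXiv:1502.07296.

\bibitem{Pe}
\'A.~Pelayo, \emph{Toric symplectic ball packing}, Topology Appl. \textbf{153} (2006), 3633--3644.

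\bibitem{PPRS}
\'A.~Pelayo, A.~R.~Pires, T.~Ratiu, and S.~Sabatini, \emph{Moduli spaces of toric manifolds}, Geom. Dedicata \textbf{169} (2014), 323--341.

\bibitem{PS}
\'A.~Pelayo and B.~Schmidt, \emph{Maximal ball packings of symplectic-toric manifolds}, Int. Math. Res. Not. (2008), rnm139.

\bibitem{PV}
\'A.~Pelayo and S.~V\~u Ng\d{o}c, \emph{Constructing integrable systems of semitoric type}, Acta Math. \textbf{206} (2011), 93--125.

\bibitem{SW}
G.~C.~Shephard and R.~J.~Webster, \emph{Metrics for sets of convex bodies}, Mathematika \textbf{12} (1965), 73--88.

\bibitem{VN}
S.~V\~u Ng\d{o}c, \emph{Moment polytopes for symplectic manifolds with monodromy}, Adv. Math. \textbf{208} (2007), 909--934.

\end{thebibliography}

\end{document}
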